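\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\vol}{Vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Expected nodal volume via sign changes]{Expected nodal volume of non-Gaussian band-limited functions via sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic law of Kabluchko, Sartori and Wigman for the expected nodal volume of random band-limited functions on a real analytic manifold, with i.i.d.\ coefficients of finite variance. The main step is a deterministic inequality, obtained from Rolle's theorem and a covering of intervals, which compares the nodal volume with the frequency of sign changes along geodesics. It reduces the problem to the Central Limit Theorem at two points, with no rate of convergence. The extra restriction on the energy window in dimension two is not needed.
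\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected real analytic Riemannian manifold of dimension $n\ge2$, without boundary. Fix a real orthonormal basis $\{\phi_i\}$ of $L^2(M)$ with
\[
\Delta\phi_i+\lambda_i^2\phi_i=0,\qquad\lambda_i\ge0 .
\]
The \emph{nodal volume} of a function $f\not\equiv0$ is $\V(f)=\mathcal H^{n-1}(f^{-1}(0))$. Donnelly and Fefferman \cite{DF} proved that $\V(\phi_i)$ has the order of magnitude $\lambda_i$, as Yau had conjectured. Jerison and Lebeau \cite{JL} (see also Lin \cite{Lin}) extended the upper bound to sums:
\begin{equation}\label{JL}
\V(f)\le C_M T\qquad\text{for all $T\ge1$ and all non-zero } f\in\operatorname{span}\{\phi_i:\lambda_i\le T\}.
\end{equation}

Berry's random wave model \cite{Berry} suggests a precise asymptotic for a typical function whose frequencies are close to $T$. To test it, one considers the random \emph{band-limited functions}
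\begin{equation}\label{function}
f_T=v(T)^{-1/2}\sum_{\lambda_i\in[T-\rho(T),T]}a_i\phi_i ,
\end{equation}
where the $a_i$ are real i.i.d.\ random variables, and the normalisation $v(T)$, fixed in section \ref{sec:weyl}, does not affect the zeros.

We call $M$ \emph{periodic} if its geodesic flow equals the identity at some positive time. The $\lambda_i$ then gather in narrow clusters (section \ref{sec:flow}), and windows of bounded width require a proviso:
\begin{itemize}
\item[(P)] If $M$ is periodic, then along any sequence $T\to\infty$ on which $\rho(T)$ is bounded, the window eventually contains at least one cluster and cuts none.
\end{itemize}
This is no restriction if $M$ is not periodic, or if $\rho(T)\to\infty$.

\begin{thm}\label{main}
Let $1\le\rho(T)=o(T)$, subject to \textup{(P)}, and suppose that $\E[a_i]=0$ and $\E[a_i^2]=1$. Then, as $T\to\infty$,
\begin{equation}\label{result}
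\E[\V(f_T)]=\vol(M)\,\frac{1}{\sqrt{\pi n}}\,\frac{\Gamma\left(\frac{n+1}{2}\right)}{\Gamma\left(\frac n2\right)}\,T+o(T).
\end{equation}
\end{thm}

This is the main theorem of Kabluchko, Sartori and Wigman \cite[Theorem 1.1]{KSW}, without their assumption that $\rho(T)\ge T/\log T$ when $n=2$. In particular, it covers random spherical harmonics on $\mathbb S^2$, in any real orthonormal basis and for any centred law of unit variance.

\begin{rem}
Three points in the statement of \cite{KSW} need care.
\begin{enumerate}
\item The constant printed there is $2\pi$ times the one in \eqref{result}, and corresponds to frequencies near $2\pi T$. For the normalisation above, \eqref{result} agrees with the Gaussian case \cite{Gass}, and with the value $\sqrt2\pi\ell$ on $\mathbb S^2$ in \cite[Theorem A.1]{KSW}.
\item If $a_i$ has an atom at $0$, then $f_T\equiv0$ with positive probability. We set $\V(0)=0$.
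\item For bounded windows on a periodic manifold, \cite{KSW} asks either that $T$ be adapted to the clusters, which (P) makes precise, or that $\rho$ be large. The second alternative allows a window to cut a cluster. Appendix \ref{app} shows that the expectation is then still independent of the law of $a_i$ up to $o(T)$, but that \eqref{result} can be false, even for Gaussian coefficients. The appendix is not used in the proof of Theorem \ref{main}.
\end{enumerate}
\end{rem}

\subsection*{Some conventions}
The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $(M,g)$. Let $SM$ be the unit tangent bundle and $G^t$ the geodesic flow. For $w\in SM$, let $x_w$ be its base point and $\gamma_w$ the geodesic with initial velocity $w$. We write $\sigma_x$ for the uniform probability measure on $S_xM$, and $d\mu=d\sigma_x\,dx/\vol(M)$ for the Liouville probability measure, which is $G^t$-invariant. Functions on $M$ are also regarded as functions on $SM$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. Given $f$ and $T$, we put
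\begin{equation}\label{Fw}
F_w(t)=f(\gamma_w(t/T)),\qquad\text{so that}\qquad F_w(t+s)=F_{G^{t/T}w}(s).
\end{equation}

\section{Discussion}

\subsection{Survey of earlier proofs}
For Gaussian coefficients the expectation can be computed by the Kac--Rice formula; see Zelditch \cite{Z09}. For general coefficients, local convergence to a Gaussian field gives only a lower bound, because nodal volume could concentrate on a small part of $M$. Angst, Pham and Poly \cite{APP18} overcame this for trigonometric polynomials in two variables.

The proof in \cite{KSW} first establishes a functional limit theorem in $C^2$, and then the uniform integrability of the nodal volume in balls of radius $1/T$. The second step bounds the local nodal volume by a doubling index, through complexification and propagation of smallness. The index is then controlled by Hal\'asz's inequality and by Logunov's theorem on cubes of large doubling index. The subsequent article of Sartori and Wigman \cite{SW} is also based on the doubling index. Functional limit theorems and quantitative anti-concentration likewise underlie the almost sure Gaussian results of Gass \cite{Gass} and the recent one-dimensional work \cite{APP26}.

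\subsection{The present argument and its sources}
We count the zeros of $F_w$. Simple zeros with no neighbour within distance $\delta$ are detected by sign changes. Around any other zero we grow an interval until the density of zeros in it falls to $1/(2\delta)$. By Rolle's theorem, $F_w$ is typically $O(\delta^2)$ on such an interval. As all these intervals have the same density, the number of zeros they carry is controlled by the measure of the set where $|f|$ is small, however strongly those zeros cluster.

We therefore need no doubling index, no small ball estimate, no functional limit theorem and no Kac--Rice formula. Apart from textbook facts, we quote only the local Weyl law (without derivatives), Sogge's bound and \eqref{JL}. The last of these concerns only the total nodal volume, and is used once, for intervals that grow to macroscopic length.

Several of the ideas are borrowed. Comparing zeros with sign changes goes back to Erd\H os and Offord \cite{EO} and to Ibragimov and Maslova \cite{IM}; Flasche \cite{Fl} used it for trigonometric polynomials whose coefficients have finite variance. For random base points and the use of Rolle's theorem, see Angst and Poly \cite{AP}, and, together with a Crofton formula, Gass \cite{Gass}. Nguyen and Zeitouni \cite{NZ} combine Hermite interpolation with Bernstein's inequality to control clustered zeros of trigonometric polynomials. Our selection of intervals is a stopping time of Calder\'on--Zygmund type. The use of Sogge's bound to verify Lindeberg's condition is taken from \cite{KSW}. What appears to be new is the inequality of Proposition \ref{key}.

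\section{Preliminaries}

\subsection{Geodesic flow and the spectrum}\label{sec:flow}
Let $H$ be the least $t>0$ with $G^t=\mathrm{id}$, and let $H=\infty$ if $M$ is not periodic. If $H<\infty$, there is an integer $\beta$ such that the large $\lambda_i$ form \emph{clusters}, the $k$-th of which lies within $O(1/k)$ of $\nu_k=\frac{2\pi}{H}(k+\frac\beta4)$; see \cite{W,CdV}.

Call $x\in M$ \emph{regular} if, for $\sigma_x$-almost every $w$, we have $\gamma_w(t)\ne x$ for all $0<t<H$. When $H=\infty$, this says that $x$ is not self-focal. In that case the next lemma is attributed to Zelditch in \cite{KSW}; compare also \cite[\S1.8]{SV}.

\begin{lem}\label{loops}
Almost every $x\in M$ is regular.
\end{lem}

\begin{proof}
Suppose that $\gamma_{w_0}(t_0)=x_{w_0}$ with $0<t_0<H$. Choose a local analytic coordinate $\ell$ with $d\ell(\dot\gamma_{w_0}(t_0))\ne0$. Near $(w_0,t_0)$, the equation $\ell(\gamma_w(t))=\ell(x_w)$ defines an analytic graph $t=\tau(w)\in(0,H)$. Countably many such graphs cover all loops of length less than $H$. If the lemma fails, then for one of them the analytic equation $\gamma_w(\tau(w))=x_w$ holds on a set of positive measure, and hence on an open set.

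On that set, the first variation of length gives $d\tau=\langle G^{\tau(w)}w-w,\,dx_w\rangle$. Thus $\tau$ is locally a function of the base point $x$ alone, with $\nabla\tau(x)=G^{\tau}w-w$. In particular $|w+\nabla\tau(x)|=1$ on an open subset of $S_xM$. Such a subset lies in no affine hyperplane, so $\nabla\tau=0$. Therefore $\tau$ is locally constant and $G^\tau=\mathrm{id}$ on an open set. By analyticity $G^\tau=\mathrm{id}$ on $SM$, which contradicts $\tau<H$.
\end{proof}

\subsection{Local Weyl's law}\label{sec:weyl}
Let $c_n=(2\pi)^{-n}|\mathbb S^{n-1}|$, and, with $\sigma$ the uniform probability measure on $\mathbb S^{n-1}$, let
\begin{equation}\label{K}
K(s)=\int_{\mathbb S^{n-1}}\cos(s\xi_1)\,d\sigma(\xi)=1-\frac{s^2}{2n}+O(s^4).
\end{equation}
We quote three results, each valid for every fixed $C>0$.
\begin{itemize}
\item[(W1)] (H\"ormander \cite[Theorem 4.4]{H68}; see \cite[\S1.2]{CH} for this form.) Uniformly in $x\in M$ and $y,y'\in B_g(x,C/\lambda)$,
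\[
\sum_{\lambda_i\le\lambda}\phi_i(y)\phi_i(y')=c_n\int_0^\lambda K(r\,d_g(y,y'))\,r^{n-1}dr+O(\lambda^{n-1}).
\]
\item[(W2)] (Canzani and Hanin \cite[Theorem 1]{CH}.) If $H=\infty$ and $x$ is a fixed regular point, the remainder in (W1) is $o(\lambda^{n-1})$.
\item[(W3)] (Canzani, Galkowski and Keeler \cite[Theorem 2, with $N=1$]{CGK}.) If $H<\infty$ and $x$ is a fixed regular point, the kernel of the projector $\Pi_k$ onto the $k$-th cluster satisfies, uniformly in $y,y'\in B_g(x,C/\nu_k)$,
\[
\Pi_k(y,y')=\frac{2\pi}{H}\,c_n\nu_k^{n-1}\big(K(\nu_k\,d_g(y,y'))+o(1)\big).
\]
\end{itemize}

It suffices to prove Theorem \ref{main} along sequences $T\to\infty$ on which $\rho(T)$ is bounded or tends to infinity, and we restrict to these. Set $v(T)=c_n\rho(T)T^{n-1}$, except that if $H<\infty$ and $\rho$ is bounded, we replace $\rho(T)$ here by $2\pi/H$ times the number of clusters in the window. In all cases $v(T)\gtrsim\rho(T)T^{n-1}$. Integrating (W1) over the diagonal, we get
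\begin{equation}\label{count}
\#\{i:\lambda_i\in[T-\rho(T),T]\}\lesssim v(T),\qquad\text{and so}\qquad\E\|f_T\|^2\lesssim1 .
\end{equation}
Now take $f=f_T$ in \eqref{Fw}. Apply (W1) if $\rho\to\infty$, and (W2) or (W3) if $\rho$ is bounded. Since $\rho(T)=o(T)$, Lemma \ref{loops} shows that, for $\mu$-almost every $w$,
\begin{equation}\label{cov}
\E[F_w(s)F_w(t)]\longrightarrow K(s-t)\qquad(s,t\in\R).
\end{equation}

\subsection{Sogge's bound}
At the exponent $p=2(n+1)/(n-1)$, Sogge's estimate \cite{Sogge} reads
\begin{equation}\label{sogge}
\int_M|\phi_i|^p\,dx\lesssim1+\lambda_i .
\end{equation}

\section{Asymptotic Gaussianity}

\begin{prop}\label{clt}
Let $f=f_T$ and fix $\delta>0$. Under $\mu\otimes\PP$, the pair $(F_w(0),F_w(\delta))$ converges in distribution to a centred Gaussian pair with unit variances and correlation $K(\delta)$.
\end{prop}

\begin{proof}
Write the pair as $\sum_ia_ib_i(w)$, where
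\[
b_i(w)=v(T)^{-1/2}\big(\phi_i(x_w),\phi_i(\gamma_w(\delta/T))\big)\in\R^2,
\]
and let $b_*=\max_i|b_i|$. By the invariance of $\mu$, \eqref{count} and \eqref{sogge},
\[
\int b_*^p\,d\mu\le\sum_i\int|b_i|^p\,d\mu\lesssim v(T)^{1-p/2}\,T=v(T)^{-2/(n-1)}\,T\lesssim T^{-1}.
\]
Hence every sequence of values of $T$ has a subsequence along which $b_*(w)\to0$ for almost every $w$. Fix such a $w$ satisfying \eqref{cov}. Then $\sum_i|b_i|^2\to2$, and for each $\varepsilon>0$,
\[
\sum_i\E\big[|a_ib_i|^2\mathbf 1_{|a_ib_i|>\varepsilon}\big]\le\E\big[a_1^2\mathbf 1_{|a_1|b_*>\varepsilon}\big]\sum_i|b_i|^2\longrightarrow0 .
\]
Lindeberg's theorem gives the asserted limit for this $w$. Integrating in $w$, by dominated convergence, completes the proof.
\end{proof}

\section{Nodal volume and sign changes}

This section is deterministic. Let $T\ge2$, and let $f$ be any non-zero real function in $\operatorname{span}\{\phi_i:\lambda_i\le T\}$. Put
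\begin{equation}\label{D}
D(f)=\frac{\kappa_n\V(f)}{T\vol(M)},\qquad\kappa_n=\int_{\mathbb S^{n-1}}|\xi_1|\,d\sigma(\xi)=\frac{\Gamma\left(\frac n2\right)}{\sqrt\pi\,\Gamma\left(\frac{n+1}2\right)},
\end{equation}
and let $p_\delta(f)=\mu\{w:F_w(0)F_w(\delta)<0\}$.

\begin{prop}\label{key}
There is $\delta_0=\delta_0(M,g)>0$ such that, for all $0<\delta\le\delta_0$ and $\eta>0$,
\[
0\le D(f)-\frac{p_\delta(f)}{\delta}\lesssim\frac{\mu\{|f|\le\eta\}}{\delta}+\frac{\delta^3\|f\|^2}{\eta^2}+\frac{\mu\{|f|\le2^{-T}\|f\|\}}{\delta^{n}} .
\]
\end{prop}

\subsection{Preliminary lemmas}
The first lemma is the classical Crofton--Santal\'o formula. Taking $A=SM$ in it identifies $D(f)$ as the mean number of zeros of $F_w$ per unit length.

\begin{lem}\label{crofton}
For every Borel set $A\subset SM$ and every bounded interval $I$,
\[
\int\#\{t\in I:F_w(t)=0,\ G^{t/T}w\in A\}\,d\mu(w)=|I|\,D_A,
\]
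where, with $\mathbf n_x$ a unit normal to the nodal set,
\[
D_A=\frac1{T\vol(M)}\int_{f^{-1}(0)}\int_{A\cap S_xM}|\langle w,\mathbf n_x\rangle|\,d\sigma_x(w)\,d\mathcal H^{n-1}(x).
\]
\end{lem}

\begin{proof}
As $f$ is analytic, each of its zeros is a regular zero of some partial derivative $\partial^\alpha f$ in a chart. So $f^{-1}(0)$ is a countable disjoint union of Borel subsets of smooth hypersurfaces. For $w$ based on a hypersurface, the map $(w,s)\mapsto G^{-s}w$ pulls $\mu$ back to $\vol(M)^{-1}|\langle w,\mathbf n_x\rangle|\,d\sigma_x\,d\mathcal H^{n-1}ds$; see \cite[Chapter 19]{San}. Apply the area formula to each piece, with $s=t/T$, and sum.
\end{proof}

The second lemma is a Bernstein inequality along geodesics. The harmonic extension in its proof is a standard device \cite{Lin,JL}.

\begin{lem}\label{bernstein}
Let $N=\lceil T\rceil$. There is $B=B(M,g)$ such that, for all $t\in\R$,
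\[
\sup_w|F_w^{(N)}(t)|\le B^N\|f\|,\qquad\Big(\int|F_w^{(k)}(t)|^2d\mu(w)\Big)^{1/2}\le B^k\|f\|\quad(0\le k\le N).
\]
\end{lem}

\begin{proof}
Let $X$ be the generator of $G^t$, so that $F_w^{(k)}(t)=T^{-k}(X^kf)(G^{t/T}w)$. Consider the Banach space of square integrable harmonic functions $u$ on $M\times(-1,1)$, and write $u_0=u(\cdot,0)$. Each $u$ is analytic \cite[Theorem 7.5.1]{H63}, and hence so is $(w,t)\mapsto u_0(\gamma_w(t))$. Since $SM$ is compact, there is an integer $j=j(u)$ such that $\sup|X^ku_0|\le j^{k+1}k!$ for all $k$. For fixed $j$, these inequalities define a closed, convex, symmetric set of functions $u$. By Baire's theorem one of these sets contains a ball about $0$. Thus, for some $C=C(M,g)$,
\[
\sup|X^ku_0|\le C^{k+1}k!\,\|u\|_{L^2(M\times(-1,1))}\qquad(k\ge0).
\]
If $f=\sum\alpha_i\phi_i$, take $u(x,y)=\sum\alpha_i\phi_i(x)e^{\lambda_iy}$, whose norm is $\lesssim e^T\|f\|$. As $T\le N\le2T$, we obtain $\sup|X^Nf|\le(BT)^N\|f\|$ for a suitable $B$. This is the first bound.

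Since $G^t$ preserves $\mu$, the operator $X$ is skew-symmetric, so $\|X^kf\|^2\le\|X^{k-1}f\|\,\|X^{k+1}f\|$. This log-convexity gives
\[
\|X^kf\|\le\|f\|^{1-k/N}\|X^Nf\|^{k/N}\le(BT)^k\|f\|\qquad(0\le k\le N).\qedhere
\]
\end{proof}

\begin{lem}\label{rolle}
If a smooth real function $F$ has at least $k\ge1$ zeros, counted with multiplicity, in a compact interval $I$, then
\[
\sup_I|F|\le\frac{|I|^{k-1}}{(k-1)!}\int_I|F^{(k)}| .
\]
\end{lem}

\begin{proof}
The remainder formula for interpolation at $k-1$ of the zeros gives $\sup_I|F|\le\frac{|I|^{k-1}}{(k-1)!}\sup_I|F^{(k-1)}|$. By Rolle's theorem $F^{(k-1)}$ vanishes somewhere in $I$, so $\sup_I|F^{(k-1)}|\le\int_I|F^{(k)}|$.
\end{proof}

\subsection{Concluding the proof of Proposition \ref{key}}

\begin{proof}[Proof of Proposition \ref{key}]
Choose $\delta_0$ less than half the injectivity radius, and such that $4eB\delta_0\le1/2$. Since $k^k/(k-1)!\le ke^k\le(2e)^k$, we have
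\begin{equation}\label{geom}
\frac{(2kB\delta)^k}{(k-1)!}\le(4eB\delta)^k\le2^{-k}.
\end{equation}

For a zero $z$ of $F_w$, let $I_k(z)=[z-k\delta,z+k\delta]$. Define the \emph{rank} of $z$ to be the least $k\ge1$ such that $I_k(z)$ contains at most $k$ zeros of $F_w$, counted with multiplicity, and to be $\infty$ if there is no such $k$. Then
\begin{equation}\label{exact}
\text{if $z$ has finite rank $k$, the interval $I_k(z)$ contains exactly }k=\frac{|I_k(z)|}{2\delta}\text{ zeros.}
\end{equation}
This is clear for $k=1$. For $k\ge2$ it holds because $I_{k-1}(z)$ already contains more than $k-1$ zeros.

By \eqref{Fw}, the rank of $z$ is a Borel function of $G^{z/T}w$. Lemma \ref{crofton} therefore splits $D(f)=D_1+D_2+D_3$, where the three terms are the mean numbers, per unit length, of zeros of rank $1$, of rank in $[2,N]$, and of rank greater than $N$.

\smallskip
\emph{Rank $1$.} If $(0,\delta)$ contains a zero of rank $1$, then this zero is simple and is the only one in $[0,\delta]$, so $F_w(0)F_w(\delta)<0$. Conversely, a sign change forces a zero in $(0,\delta)$. Hence $\delta D_1\le p_\delta(f)\le\delta D(f)$, and so
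\begin{equation}\label{step1}
0\le D(f)-p_\delta(f)/\delta\le D_2+D_3 .
\end{equation}

\smallskip
\emph{Rank in $[2,N]$.} Define
\[
R(w)=\sum_{k=2}^N\frac{(2k\delta)^{k-1}}{(k-1)!}\int_{-2k\delta}^{2k\delta}|F_w^{(k)}(s)|\,ds .
\]
By Minkowski's inequality, Lemma \ref{bernstein} and \eqref{geom},
\[
\|R\|\le2\sum_{k\ge2}(4eB\delta)^k\|f\|\lesssim\delta^2\|f\| .
\]

Fix $w$ and $L>0$. To each zero $z\in[0,L]$ of rank $k\in[2,N]$ attach the interval $I_k(z)$, and let $U\subset[-N\delta,L+N\delta]$ be the union of these finitely many intervals. In a minimal subfamily covering $U$, no point belongs to three intervals, so the lengths add up to at most $2|U|$. By \eqref{exact}, the number of such zeros $z$ is thus at most $|U|/\delta$.

On the other hand, \eqref{exact} and Lemma \ref{rolle} show that $|F_w(t)|\le R(G^{t/T}w)$ for all $t\in U$. In other words, $G^{t/T}w\in\{|f|\le R\}$ for all $t\in U$. Integrating in $w$ and using the invariance of $\mu$, we find
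\[
LD_2\le\frac{L+2N\delta}{\delta}\,\mu\{|f|\le R\}.
\]
Let $L\to\infty$ and apply Chebyshev's inequality to $R$:
\begin{equation}\label{step2}
D_2\le\frac{\mu\{|f|\le\eta\}+\mu\{R>\eta\}}{\delta}\lesssim\frac{\mu\{|f|\le\eta\}}{\delta}+\frac{\delta^3\|f\|^2}{\eta^2}.
\end{equation}

\smallskip
\emph{Rank greater than $N$.} Let $Y=\{x\in M:|f(x)|\le2^{-T}\|f\|\}$. If $0$ is a zero of $F_w$ of rank greater than $N$, then $I_N(0)$ contains more than $N$ zeros. Lemmas \ref{rolle} and \ref{bernstein}, with \eqref{geom}, give $|F_w|\le2^{-N}\|f\|$ on $I_N(0)$. Since $N\ge T$, it follows that $\gamma_w([0,\delta])\subset Y$. For every $x\in M$, polar coordinates at $x$ give
\[
\delta^n\,\sigma_x\{w:\gamma_w([0,\delta])\subset Y\}\lesssim\vol(Y).
\]
By the formula for $D_A$ in Lemma \ref{crofton}, and by \eqref{JL},
\begin{equation}\label{step3}
D_3\lesssim\frac{\V(f)}{T}\cdot\frac{\vol(Y)}{\delta^n}\lesssim\frac{\mu\{|f|\le2^{-T}\|f\|\}}{\delta^n}.
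\end{equation}
Inserting \eqref{step2} and \eqref{step3} into \eqref{step1} proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Fix $0<\delta\le\delta_0$. By Proposition \ref{clt}, the law of $f_T$ under $\mu\otimes\PP$ tends to the standard Gaussian law. Hence
\[
\limsup_{T\to\infty}\E\big[\mu\{|f_T|\le\eta\}\big]\le\eta\qquad\text{for every }\eta>0 .
\]
Together with \eqref{count}, this also gives
\[
\E\big[\mu\{|f_T|\le2^{-T}\|f_T\|\}\big]\le\PP(\|f_T\|>T)+\E\big[\mu\{|f_T|\le T2^{-T}\}\big]\longrightarrow0 .
\]
Proposition \ref{key} holds trivially for $f\equiv0$. Taking expectations in it, with $\eta=\delta^{4/3}$, we obtain
\begin{equation}\label{compare}
\limsup_{T\to\infty}\Big|\E[D(f_T)]-\frac{\E[p_\delta(f_T)]}{\delta}\Big|\lesssim\delta^{1/3}.
\end{equation}

The components of a centred Gaussian pair with correlation $\cos\theta$, $0\le\theta\le\pi$, have opposite signs with probability $\theta/\pi$. So Proposition \ref{clt} and \eqref{K} give
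\[
\lim_{T\to\infty}\frac{\E[p_\delta(f_T)]}{\delta}=\frac{\arccos K(\delta)}{\pi\delta}=\frac1{\pi\sqrt n}+O(\delta^2).
\]
Letting $\delta\to0$, we conclude that $\E[D(f_T)]\to1/(\pi\sqrt n)$. By \eqref{D}, this is \eqref{result}.
\end{proof}

\appendix
\section{Windows that cut a cluster}\label{app}

Here we drop (P) and put $v(T)=c_n\rho(T)T^{n-1}$. The $a_i$ are as in Theorem \ref{main}. Universality survives as soon as the window is wide enough.

\begin{prop}\label{universal}
There is $\rho_0=\rho_0(M,g)$ such that, if $\rho_0\le\rho(T)=o(T)$, then $\E[\V(f_T)]$ differs by $o(T)$ from its value for standard Gaussian coefficients.
\end{prop}

\begin{proof}
For large $\rho_0$ and $T$, (W1) places the variance of $f_T(x)$ in $[1/2,2]$ for every $x$. Repeat the proof of Proposition \ref{clt}, passing for each $w$ to subsequences on which the covariance matrix converges. It shows that $\E[p_\delta(f_T)]$ differs by $o(1)$ from its Gaussian value, and that $\limsup\E[\mu\{|f_T|\le\eta\}]\le2\eta$. The latter bound gives \eqref{compare} for both ensembles. Now let $\delta\to0$.
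\end{proof}

The value of the constant, however, need not survive.

\begin{prop}
There is a periodic real analytic metric on $\mathbb S^3$ with the following property. For every integer $m\ge1$ and $\rho=m+\frac12$, there is a sequence $T\to\infty$ along which $\E[\V(f_T)]/T$ tends to a limit strictly smaller than the one given by \eqref{result}.
\end{prop}

\begin{proof}
Let $z=\cos\theta$, $r=\sin\theta$, $h=z^3(1-z^2)$ and
\[
g=(1+h)^2d\theta^2+r^2g_{\mathbb S^2}.
\]
This metric is analytic, since it differs from the round metric $g_0$ by a polynomial in $z$ times $dz^2$. Each geodesic lies in a totally geodesic Zoll sphere of revolution, so $H=2\pi$; see \cite[Chapter 4]{Besse}.

By \cite{W,CdV}, the operator $Q$ that equals $-\Delta-\nu_k^2$ on the $k$-th cluster is pseudodifferential of order $0$. It commutes with $\Delta$ and with isometries, so its principal symbol $q$, viewed on $SM$, is invariant under $G^t$ and $O(3)$. Hence $q$ is a continuous function $q(c)$ of Clairaut's integral $c=r\sin\alpha\in[0,1]$, where $\alpha$ is the angle with the meridian.

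\smallskip
\emph{The symbol $q$ is not constant.} Let $s\in[0,\pi]$ be arclength along a meridian. The radial eigenfunctions are $y(s)/r$, where $-y''+(r''/r)y=\lambda^2y$ and $y(0)=y(\pi)=0$. The classical Sturm--Liouville asymptotics give $\lambda^2=j^2+q_*+o(1)$ for integers $j\to\infty$; in particular the $\nu_k$ are integers. Using $r'=\cos\theta/(1+h)$, an integration by parts and the oddness of $h$, we find
\[
q_*=\frac1\pi\int_0^\pi\frac{r''}{r}\,ds=-1+\frac1\pi\int_0^\pi\frac{h^2\cot^2\theta}{1-h^2}\,d\theta>-1 .
\]
Next let $\phi=r^kY_k$, with $Y_k$ a spherical harmonic of degree $k$ on $\mathbb S^2$. Then $-\Delta_{g_0}\phi=((k+1)^2-1)\phi$, and
\[
|(\Delta_g-\Delta_{g_0})\phi|\lesssim(k^2|z|^5+k|z|^3)|\phi| .
\]
The right-hand side has norm $O(k^{-1/2})\|\phi\|$, so $-\Delta_g$ also has eigenvalues $j^2-1+o(1)$. If $q$ were constant, $Q-q$ would be compact, and the eigenvalues of $Q$ could not accumulate at both $q_*$ and $-1$.

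\smallskip
\emph{The limit.} Choose $a$ strictly between $q(0)$ and another value of $q$, with $\mu\{q=a\}=0$, and let $T=(\nu_k^2+a)^{1/2}$. For large $k$, the projector onto the window is
\[
\Pi_{k-m}+\dots+\Pi_{k-1}+\mathbf 1_{(-\infty,a]}(Q)\Pi_k .
\]
Put $b=m+\mathbf 1_{\{q\le a\}}$. We claim that, for almost every $w$ and with $x=x_w$,
\begin{equation}\label{cutcov}
\E[F_w(t)F_w(t')]\longrightarrow\frac1\rho\int_{S_xM}\cos\big((t-t')\langle w,\xi\rangle\big)\,b(\xi)\,d\sigma_x(\xi).
\end{equation}
Whole clusters are covered by (W3). For the last term, first replace the indicator by a smooth function $\psi$. Let $\chi\in C_c^\infty(0,\infty)$ equal $1$ near $1$. Then $\psi(Q)\chi(\sqrt{-\Delta}/T)$ is a semiclassical pseudodifferential operator with principal symbol $\psi(q)\chi(|\xi|)$. On the scale $1/T$ about $x$, its kernel converges, with uniformly rapid decay, to that of the Fourier multiplier obtained by freezing this symbol at $x$. Apply it to the kernel $T^{-2}\Pi_k$, which is uniformly bounded by (W1) and converges locally by (W3). Dominated convergence shows that $\psi(Q)\Pi_k$ contributes the weight $\psi(q)$ to \eqref{cutcov}. Covariance matrices are monotone in $\psi$, so squeezing the indicator between smooth functions proves the claim.

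The limiting variances in \eqref{cutcov} lie in $[1/2,2]$. The proof of Theorem \ref{main}, with \eqref{cutcov} in place of \eqref{cov}, therefore gives
\[
\E[D(f_T)]\longrightarrow\frac1\pi\int\sqrt{\Sigma}\,d\mu,\qquad\Sigma(w)=\frac{\int\langle w,\xi\rangle^2\,b\,d\sigma_x}{\int b\,d\sigma_x}.
\]
As $\int\Sigma\,d\mu=1/3$, this limit is less than $1/(\pi\sqrt3)$ unless $\Sigma=1/3$ almost everywhere.

To exclude that, let $J$ be the non-empty, relatively open set of $c\in[0,1]$ for which $q(c)$ and $q(0)$ lie strictly on opposite sides of $a$. Then $c_*=\inf J\in(0,1)$, and $b=\mathrm{const}\pm\mathbf 1_J(c)$ almost everywhere. Consider the open set of points $x$ with $c_*<r<\sqrt{3/2}\,c_*$. At such a point, the directions with $c\in J$ have positive measure, and all of them satisfy $\cos^2\alpha<1/3$. Hence $\int(\cos^2\alpha-\frac13)\,b\,d\sigma_x\ne0$ for almost every such $x$. The quadratic form $\Sigma$ thus differs from $1/3$ in the meridian direction, and so on a set of positive measure.
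\end{proof}

\end{document}
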